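# How unlikely is an unusual number of longest increasing subsequences?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large deviations of the entropy $S=\ln M$, where $M$ is the number of longest increasing subsequences (LIS) of a random permutation of size $n$. We prove that length and entropy obey a joint large-deviation principle with speed $\sqrt n$ and a convex rate function. In particular, every moment of $M$ has an exponential growth rate. For all entropies much larger than $\sqrt n$ we obtain explicit asymptotics of the tail, which is heavier than Gaussian. On the scale of the maximal entropy the speed is $n\ln n$ and the rate function is linear. This replaces the quadratic law with speed $n^{3/2}$ that was proposed from simulations. We also determine the length of the LIS when the entropy is atypically low or very high.

## I. Introduction

Lay out $n$ shuffled cards in a row, and remove as few as possible so that the rest is sorted. What remains is a *longest increasing subsequence* (LIS). Usually there are several solutions. The row $(2,1,4,3,5)$, for instance, has $M=4$ LIS of length $L=3$.

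The length is well understood [1]. It is close to $2\sqrt n$ and has Tracy–Widom fluctuations [2]. Its upper and lower large deviations have speeds $\sqrt n$ and $n$ [3,4]. More recently, large-deviation principles were obtained for all passage times at once in related models [5,6].

Much less is known about the entropy $S=\ln M$. Krabbe, Schawe and Hartmann [7] sampled its distribution down to probabilities below $10^{-600}$. They found $\langle S\rangle\approx0.347\sqrt n$, $\langle M\rangle\approx e^{0.44\sqrt n}$ and a nearly Gaussian shape. They left open whether the far right tail becomes Gaussian, and proposed $-\ln p(S)\sim n^{3/2}(S/S_{\max})^2$, where $S_{\max}=\frac n3\ln3$. Later studies of the solution space are also numerical [8,9]. For lattice models, the number of optimal paths has been proved to be exponentially large [10,11]. An obstacle to sharper results is that this number, unlike the length, has no subadditivity property [12].

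Here we describe the large deviations of $S$ rigorously, from $S=0$ up to $S_{\max}$. On the scale $\sqrt n$ we prove a full large-deviation principle. Beyond this scale we show that

$$\ln P(S\ge x)=\ln\left[\binom nm\frac1{m!}\right]+o(x),\qquad m\approx\frac{3x}{\ln 3},$$

and we identify the next term.

To replace subadditivity, we cut a rare configuration into blocks and glue copies of them together, in such a way that no new LIS appears. The idea of passing to a scale on which the environment is regular, and then enlarging it, is due to Basu, Ganguly and Sly [13]. Planting paths is the usual mechanism for upper tails [4–6]. Bounding high moments through unions of copies follows Ref. [14], and the role of groups of three, noted in Ref. [7], parallels the Moon–Moser theorem [15].

Section II develops the tools. Section III states and proves the two theorems, and Sec. IV lists what remains open.

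## II. Models and Methods

We write $L_n$, $M_n$ and $S_n=\ln M_n$ for a uniform permutation of size $n$, and $\langle\cdot\rangle$ for expectation. Positive constants $C,c$ may change from line to line.

### A. Permutations and Poisson points

A finite planar set $\omega$ with distinct coordinates defines a permutation, its *pattern*. Increasing subsequences correspond to *chains* in the coordinatewise order. This defines $L(\omega)$, $M(\omega)$ and $S(\omega)$, with $M(\emptyset)=1$.

A rectangle $R$ has area $|R|$ and half-perimeter $h(R)\ge2\sqrt{|R|}$. For points $u<v$, the open rectangle they span is $(u,v)$, with half-perimeter $h(u,v)$. For a chain $\gamma$, let $h(\gamma)$ be the half-perimeter of its bounding rectangle, with $h(\emptyset)=0$.

Let $\Pi$ be a Poisson process of intensity one and $\Omega=[0,N]^2$. The *reshaping* maps $(x,y)\mapsto(ax,y/a)$ preserve chains and the law of $\Pi$. For $N=\sqrt n$, conditioning on $|\Pi\cap\Omega|=n$ shows that, for any event $A$ concerning patterns,

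$$P_{\rm permutation}(A)\le CN\,P_{\rm Poisson}(A).\tag{1}$$

The first moment gives

$$P(L(\Pi\cap R)\ge j)\le |R|^j/j!^2\le(e^2|R|/j^2)^j.\tag{2}$$

By Refs. [3,4], for every $\varepsilon>0$,

$$P(L(\Pi\cap\Omega)\ge(2+\varepsilon)N)\le Ce^{-cN},\qquad P(L(\Pi\cap\Omega)\le(2-\varepsilon)N)\le Ce^{-cN^2}.\tag{3}$$

Reshaping and enlarging $R$ to a square then yields, for $h\ge2\sqrt{|R|}$ and $t\ge0$,

$$P\big(L(\Pi\cap R)>(1+\varepsilon)h+t\big)\le Ce^{-c(h+t)}.\tag{4}$$

We use two standard facts [16]. *Harris' inequality* says that decreasing events, meaning those preserved by deleting points, are positively correlated. The *Mecke formula* says that the expected sum of $f(\Pi,\mathbf u)$ over tuples $\mathbf u$ of distinct points of $\Pi$ equals $\int\langle f(\Pi\cup\mathbf u,\mathbf u)\rangle\,d\mathbf u$.

### B. Counting the LIS

A *direct sum* places permutations one after another along the diagonal. Under direct sums $L$ adds and $M$ multiplies. A direct sum of decreasing permutations is called *layered*.

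The $t$-th *level* of a permutation is the set of entries that occur in place $t$ of some LIS. If the levels have sizes $k_t$, then $M\le\prod k_t\le3^{n/3}$. The expected number of occurrences of a given pattern of size $\nu$ is

$$b(\nu)=\binom n\nu\frac1{\nu!},\qquad\text{so that}\qquad \frac{b(\nu)}{b(\nu-1)}=\frac{n-\nu+1}{\nu^2}.\tag{5}$$

Throughout, $\alpha=2-3\log_32=0.1072\ldots$

**Lemma 1.** *Let $\pi\ne321$ have size $\nu$ and not be a nontrivial direct sum. If every entry lies on an LIS, then $M(\pi)\le2^{\nu/2}$.*

*Proof.* Any two consecutive levels contain an incomparable pair, since otherwise $\pi$ would split there. We group consecutive levels and bound the number of chains across each group.

- A single level of size $k\neq3$ has $k\le2^{k/2}$.
- Two levels of sizes $k,k'$ carry at most $kk'-1\le2^{(k+k')/2}$ chains.
- Three levels of sizes $3,k,3$ carry at most $9k-5\le2^{(k+6)/2}$ chains.

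If $L$ is even, use pairs. If $L$ is odd and level 1 or level 3 has size different from 3, take that level alone and pair the rest. Otherwise $L\ge3$, because $\pi\ne321$, and we take the first three levels together and pair the rest. Multiplying the bounds proves the claim. ∎

For real $q>0$ put $Q=\lceil q\rceil$. Let $\mathcal C$ be the class of permutations that are a union of $Q$ of their own LIS, with repetitions allowed. Define

$$a(\nu)=\sum_{\pi\in\mathcal C,\ |\pi|=\nu}M(\pi)^qe^{\lambda L(\pi)}.$$

**Lemma 2.**

*(a) We have $\langle M_n^qe^{\lambda L_n}\rangle\le\sum_\nu a(\nu)b(\nu)$. In particular, $\langle M_n^q\rangle\le\exp(2Q\,3^{q/6}\sqrt n)$.*

*(b) Let $\lambda\in\{-1,0,1\}$ and $\beta>e^{2|\lambda|}/3$. For $y\ge y_0(\beta)$, define $q$ by $3^qe^\lambda=\big(y/(1+\beta y^{-\alpha})\big)^3$. Then $a(\nu)\le y^\nu$ for all $\nu$.*

*Proof.* (a) Sort the $M_n^Q$ tuples of $Q$ LIS by their union. A union has a pattern $\pi\in\mathcal C$ with $L(\pi)=L_n$ and $M(\pi)\le M_n$, and it arises from at most $M(\pi)^Q$ tuples. Since $q-Q\le0$, we get $M_n^q\le\sum M(\pi)^q$, where the sum runs over these unions. Multiply by $e^{\lambda L_n}$ and take expectations.

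Colour each entry of $\pi\in\mathcal C$ by one of the $Q$ LIS containing it. The colours, read by position and by value, determine $\pi$. Hence $\mathcal C$ has at most $Q^{2\nu}$ members of size $\nu$. The second bound follows from $M(\pi)\le3^{\nu/3}$ and $b(\nu)\le n^\nu/\nu!^2$.

(b) The indecomposable summands of a member of $\mathcal C$ belong to $\mathcal C$. Give each of them the weight $M^qe^{\lambda L}y^{-\nu}$. By induction on $\nu$, it suffices to show that their total weight is at most one.

We have $Q=O(\ln y)$ and $2^q\le e^{|\lambda|}y^{2-\alpha}$. The pattern $321$ has weight $1-3\beta y^{-\alpha}+o(y^{-\alpha})$. The pattern $21$ has weight at most $e^{2|\lambda|}y^{-\alpha}$. By Lemma 1, all others together have weight at most

$$e/y+\sum_{\nu\ge3}\big(Q^2e^{3/2}y^{-\alpha/2}\big)^\nu=o(y^{-\alpha}).$$

The total is therefore below one for large $y$. ∎

### C. Planting a layered pattern

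**Lemma 3.** *For every $k$ there is a constant $C$ with the following property. Let $\pi$ be layered, with layers of size at most $k$ and total size $\nu$, where $C\sqrt n\le\nu\le n$. Then the union of all LIS of a uniform permutation has pattern $\pi$ with probability at least $\frac12b(\nu)e^{-Cn/\nu}$.*

*Proof.* Take $n$ independent uniform points in the unit square, and let $\pi$ have $r$ layers. Condition the first $\nu$ points to form $\pi$, and call the others background. Let $G$ be the event that every chain containing a background point has fewer than $r$ points. The union of all LIS is a uniquely determined set, so the probability in question equals $b(\nu)P(G)$.

The event $G$ is decreasing in the background. We may therefore replace the background by a Poisson process of intensity $2n$, at an additive cost $e^{-cn}$.

Regard the two corners of the square as layers $0$ and $r+1$. For $t<t'$, let $R_{tt'}$ be the bounding rectangle of layers $t,\dots,t'$, and put $j=\max(1,t'-t-1)$. Suppose no $R_{tt'}$ contains a background chain of $j$ points. Then every excursion into the background collects fewer points than the number of layers it skips, so $G$ holds.

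Put $v=2n|R_{tt'}|$. Given the planted points, (2) shows that the condition for $R_{tt'}$ has probability at least

$$\max\big(e^{-v},\,1-v^j/j!^2\big)\ge\exp\big(-2(1+v)v^j/j!^2\big).$$

The two sides of $R_{tt'}$ are independent. Each is a sum of at most $3kj$ of the $\nu+1$ uniform spacings, so its $i$-th moment is at most $((3kj+i)/\nu)^i$. It follows that $\langle(1+v)v^j\rangle/j!^2\le(C'n/\nu^2)^j$, with $C'$ depending only on $k$.

Each $j$ arises from at most $2(r+1)$ pairs, so the sum over all pairs is $O(n/\nu)$. Harris' and Jensen's inequalities give $P(G)\ge e^{-Cn/\nu}-e^{-cn}$. This proves the claim if $C$ is large. ∎

### D. Gluing rare events

A *block* at scale $N$ consists of a rectangle $R$ and nonnegative integers $W,V,D$, with $h(R),D\le N^2$. Its event $G$ requires that $\omega=\Pi\cap R$ has at most $N^3$ points, that $L(\omega)=W$ and $\lfloor S(\omega)\rfloor=V$, and that

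$$|\gamma|-h(\gamma)\le W-h(R)+D\quad\text{for every chain }\gamma\subset\omega,\text{ including }\emptyset.\tag{6}$$

Thus $D$ limits what a chain can gain by entering or leaving the block through a side. For a list of blocks we write $h_i=h(R_i)$.

**Lemma 4 (gluing).** *Fix $\varepsilon\in(0,\frac12)$ and let $N\ge N_0(\varepsilon)$. For a list of any number $r$ of blocks, put*

$$B_i=\lceil4(D_i+\varepsilon h_i+2\sqrt N)\rceil,\qquad B=\sum B_i.$$

*There is a rectangle whose width and height exceed the total width and total height of the blocks by the same amount, at most $B$, with the following property. With probability at least $e^{-CB\ln(1/\varepsilon)}\prod P(G_i)$, where $C$ is absolute, its Poisson points satisfy*

$$L=\sum W_i+2B,\qquad0\le S-\sum V_i\le r,$$

*and at most $2rN^3$ points lie on longest chains.*

*Proof.* Let $\kappa$ be a small absolute constant. On each side of block $i$ put a row of $B_i$ square *cells*. The $j$-th cell, counted from the block, has side $\kappa\varepsilon j/B_i$. Arrange all blocks and cells corner to corner in increasing order. Their union is the *skeleton*, and its bounding rectangle is the rectangle of the statement.

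Require $G_i$ in block $i$ and exactly one point in each cell. Since $B_i!\ge(B_i/e)^{B_i}$, the cells cost a factor of at least $(\kappa\varepsilon)^{4B}e^{-6B}$. Condition on the points in the skeleton, and let $\Pi^\circ$ be the remaining points of the rectangle.

Call the cell points and the two extreme corners *posts*. For posts $u<v$, let $g$ be the number of posts and $\mathcal B$ the set of blocks strictly between them. The pair is *short* if $\mathcal B=\emptyset$, or if $\mathcal B=\{i\}$ and $g<B_i$. Otherwise it is *long*. A long pair has $g\ge\sum_{\mathcal B}B_i$, because for $|\mathcal B|\ge2$ each block of $\mathcal B$ has a complete row between $u$ and $v$.

We impose two families of decreasing conditions on $\Pi^\circ$:

- **(A)** For each short pair, $\Pi^\circ\cap(u,v)$ has no chain of $\max(g,1)$ points.
- **(B)** For all $u<v$ that are skeleton points or extreme corners, $L(\Pi^\circ\cap(u,v))\le(1+\varepsilon)h(u,v)+\sqrt N$.

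*Probability of the conditions.* For a short pair, the part of $(u,v)$ outside the blocks is covered by four rectangles of area at most $\kappa(g+2)^2$. This is clear if $\mathcal B=\emptyset$. If $\mathcal B=\{i\}$, the four margins around the block have width at most $\kappa\varepsilon(g+2)^2/B_i$ and length at most $B_i/\varepsilon$.

A chain violating (A) has at least $(g+2)/6$ points in one of these rectangles. By (2), this has probability at most $4(36e^2\kappa)^{(g+2)/6}\le2^{-g-2}$. Given $u$ and $g$ there is at most one $v$, so the product of the probabilities in (A) is at least $2^{-2B-1}$.

By (4), a condition in (B) fails with probability at most $Ce^{-c(h(u,v)+\sqrt N)}$. A block together with its rows has at most $2N^3$ points and half-perimeter at least one. Hence the failure probabilities sum to at most $CrN^6e^{-c\sqrt N}\le r/4$. By Harris' inequality, (A) and (B) hold together with probability at least $e^{-CB}$.

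*The longest chains.* Split a chain at the posts it visits, including the two corners. Let $\gamma$ be the part strictly between consecutive visited posts $u<v$. We claim that

$$|\gamma|\le\sum_{\mathcal B}W_i+g,\quad\text{with strict inequality if }\gamma\text{ meets }\Pi^\circ.$$

This is clear if $\gamma$ avoids $\Pi^\circ$. For a short pair it follows from (A).

For a long pair, the points of $\gamma$ in any one block are consecutive in $\gamma$. Apply (6) to each block of $\mathcal B$, and (B) to the at most $2|\mathcal B|$ stretches outside the blocks. Since $h(u,v)\le\sum_{\mathcal B}h_i+2\kappa(g+2)$, we obtain

$$
\begin{aligned}
|\gamma|&\le(1+\varepsilon)h(u,v)+\sum_{\mathcal B}\big(W_i-h_i+D_i+2\sqrt N\big)\\
&\le\sum_{\mathcal B}W_i+\frac g4+4\kappa(g+2)<\sum_{\mathcal B}W_i+g.
\end{aligned}
$$

So the longest chains are exactly those made of all cell points and one longest chain from each block. ∎

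### E. Cutting a rare event into blocks

**Lemma 5 (cutting).** *Fix $\ell\ge2$, $\tau\in[2/\ell,1]$, $s\ge0$, $\varepsilon\in(0,\frac12)$ and $C_0>0$, and let $N$ be large. Suppose that $\Pi\cap\Omega$ satisfies $|L/N-\ell|<\varepsilon$ and $|S/N-s|<\varepsilon$ with probability $p\ge e^{-C_0N}$. Then there is a list of $O(1)$ blocks with*

$$\sum h_i=\frac{2N}\tau,\qquad\Big|\sum W_i-\ell N\Big|\le2\varepsilon N,\qquad\Big|\sum V_i-sN\Big|\le2\varepsilon N,$$

$$\sum D_i\le14\varepsilon\ell N,\qquad\prod P(G_i)\ge pN^{-O(1)}.$$

*The implied constants depend only on the fixed parameters.*

*Proof.* Put $k=\lceil1/\varepsilon\rceil$, $d=\lceil(C_0+3)/\varepsilon^2\rceil$ and $K=k^d$. The square has more than $N^3$ points with probability at most $e^{-N^3}$. At the cost of a factor $N^{-O(1)}$, we may thus fix $L=W$ and $\lfloor S\rfloor=V$ and require at most $N^3$ points.

*Step 1: marks.* Put $t_a=\lfloor a(W+1)/K\rfloor$, and let $u_0,u_K$ be the extreme corners of $\Omega$. Consider *marks* $\mathbf u=(u_1<\dots<u_{K-1})$ in a configuration $\omega$, and let $F_a=(u_{a-1},u_a)$. Call $(\omega,\mathbf u)$ *admissible* if

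1. $L(\omega\cap F_a)=t_a-t_{a-1}-1$ for all $a$, and $\sum_aS(\omega\cap F_a)\ge V-3K\ln N$;
2. $\omega$ has at most $N^3$ points, no chain of $W+1$ points, and fewer than $e^{V+1}$ chains of $W$ points.

Every configuration in our event has admissible marks. To see this, sort its longest chains by their points in places $t_1,\dots,t_{K-1}$, and take the largest class.

Let $f(\mathbf u)$ be the probability that $(\Pi\cup\mathbf u,\mathbf u)$ is admissible in $\Omega$. The Mecke formula gives $\int f\ge pN^{-O(1)}$. This remains true after restricting to marks with

$$f(\mathbf u)\ge e^{-(C_0+1)N},\tag{7}$$

which we do from now on.

*Step 2: the exterior.* Let $\mathcal N$ be the following event. In every closed rectangle $R\subset\Omega$, the points outside the closures of the $F_a$ form no chain longer than $2(1+\varepsilon)\sqrt{|R|}+\sqrt N$.

Rounding $R$ outwards to a grid of mesh $1/N$ increases its area by at most 5. Hence (4) and a union bound give $P(\mathcal N)\ge\frac12$. Given the points in the $F_a$, condition 1 is determined, while condition 2 and $\mathcal N$ are decreasing in the other points. By Harris' inequality, admissibility and $\mathcal N$ hold together with probability at least $f(\mathbf u)/2$.

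*Step 3: a regular scale.* For $0\le j\le d$, the marks whose index is a multiple of $k^{d-j}$ span $k^j$ rectangles $R_i$ of *generation* $j$. For $j<d$, each has $k$ children. Define

$$H_j=k^{-j}\sum_i\ln\frac{N^2}{k^{2j}|R_i|},\qquad H_0=0.$$

By condition 1, each $F_a$ contains a chain of $w=\lfloor(W+1)/K\rfloor-1$ points, and $Kw\ge N$. Independence and (2) give $f(\mathbf u)\le e^{Kw(2-H_d)}$. By (7), $H_d\le C_0+3$. So there is $j<d$, depending only on $\mathbf u$, with $H_{j+1}-H_j\le\varepsilon^2$. From now on the $R_i$ are the rectangles of this generation.

The relative widths of the children of $R_i$ form a probability vector, and so do their relative heights. The difference $H_{j+1}-H_j$ is the average over $i$ of the sum of the two relative entropies of the uniform vector with respect to these vectors. Let $\delta_i$ be the larger of the two total variation distances to the uniform vector. By Pinsker's inequality, the average of the $\delta_i$ is at most $\varepsilon$.

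*Step 4: reshaping.* In an admissible configuration the marks lie on a longest chain. Hence $L(\omega\cap(u_a,u_b))=t_b-t_a-1$. In particular, $W_i:=L(\omega\cap R_i)=W/k^j+O(1)$ depends only on $j$ and $i$.

We have $2\sqrt{|R_i|}\le(1+2\varepsilon)W_i$, since otherwise the lower tail in (3) would contradict (7). By Cauchy–Schwarz and $W\ge(\ell-\varepsilon)N$,

$$\sum2\sqrt{|R_i|}\le2N\le\frac{2N}\tau\le(1+2\varepsilon)\sum W_i.$$

We can therefore choose $h_i\in[2\sqrt{|R_i|},(1+2\varepsilon)W_i]$ with $\sum h_i=2N/\tau$, as a function of the $R_i$ alone. Reshape $R_i$ to half-perimeter $h_i$. This preserves areas, relative widths and relative heights.

*Step 5: the bound (6).* Assume admissibility and $\mathcal N$, and let $\gamma$ be a chain in the reshaped $R_i$. Its *middle part* runs from its first to its last point in a closed child.

Suppose these points lie in children $a\le b$, and put $\theta=(b-a+1)/k$. The middle part has at most $\theta W_i+O(1)$ points, and its half-perimeter is at least $(\theta-2/k-\delta_i)h_i$. The at most two remaining parts of $\gamma$ avoid all the $F_a$, so $\mathcal N$ applies to them. This also covers chains with no middle part. Altogether,

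$$|\gamma|-h(\gamma)\le\max(W_i-h_i,0)+(3\varepsilon+\delta_i)h_i+3\sqrt N.$$

Thus (6) holds with $D_i=\lceil(8\varepsilon+2\delta_i)W_i+3\sqrt N\rceil$, and $\sum D_i\le14\varepsilon\ell N$.

Put $V_i=\lfloor S(\omega\cap R_i)\rfloor$. Concatenating longest chains shows that $\sum_aS(\omega\cap F_a)\le\sum_iS(\omega\cap R_i)\le S(\omega)$. Hence $\sum V_i=V+O(\ln N)$.

*Step 6: fixing the blocks.* There are $N^{O(1)}$ possible values of $j$, $(D_i)$ and $(V_i)$. Fix the values that carry the largest part of the integral over $\mathbf u$. Then fix the marks of generation $j$ so that the integral over the other marks is still at least $pN^{-O(1)}$.

By the Mecke formula, this last integral is the expected number of ways to choose the other marks in $\Pi$ with all the stated properties. That number is at most $N^{3K}$. It vanishes unless every reshaped $\Pi\cap R_i$ satisfies $G_i$. These events are independent, so $\prod P(G_i)\ge pN^{-O(1)}$. ∎

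## III. Results

### A. Deviations on the typical scale

Let $Z_n=(L_n,S_n)/\sqrt n$. A *large-deviation principle* with speed $\sqrt n$ and rate function $J$ means that, for every Borel set $A$, all limit points of $-n^{-1/2}\ln P(Z_n\in A)$ lie between the infima of $J$ over the closure and over the interior of $A$.

**Theorem 1.**

*(a) $Z_n$ obeys a large-deviation principle with speed $\sqrt n$. The rate function $J(\ell,s)$ is convex, has compact sublevel sets, and is finite exactly on $[2,\infty)\times[0,\infty)$. On this set,*

$$J(\tau\ell,\tau s)\le\tau J(\ell,s)\qquad\text{for }2/\ell\le\tau\le1.\tag{8}$$

*(b) $S_n/\sqrt n$ obeys such a principle with rate function $I(s)=\min_\ell J(\ell,s)$. This function is finite, convex and continuous on $[0,\infty)$. Its zero set is an interval $[c_-,c_+]$ with $0<c_-\le c_+<\infty$.*

*(c) For every real $q$,*

$$\lim_{n\to\infty}n^{-1/2}\ln\langle M_n^q\rangle=\sup_s\,[qs-I(s)]<\infty.$$

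*(d) If $0<s<c_-$, then conditionally on $S_n\le s\sqrt n$ we have $L_n/\sqrt n\to2$ in probability.*

The case $q=1$ of (c) shows that the growth constant of $\langle M\rangle$ estimated in Ref. [7] exists.

*Proof of (a).* Using the maximum norm, define

$$J_-(z)=-\lim_{\varepsilon\to0}\limsup_{n\to\infty}n^{-1/2}\ln P(|Z_n-z|<\varepsilon),$$

and define $J_+\ge J_-$ in the same way with $\liminf$. Both functions are lower semicontinuous. By (1) and (3), they are infinite outside $[2,\infty)\times[0,\infty)$.

Let $\tau\in(0,1]$, and let $z_1,z_2$ have first coordinates at least $2/\tau$. Suppose that for every $\varepsilon$ there are arbitrarily large $n'$ with

$$P(|Z_{n'}-z_i|<\varepsilon)\ge e^{-(J_i+\varepsilon)\sqrt{n'}}\qquad\text{for both }i=1,2,$$

where $J_1,J_2$ are finite. We claim that

$$J_+\big(\tau(z_1+z_2)/2\big)\le\tau(J_1+J_2)/2.\tag{9}$$

Fix $\varepsilon$, and then a large $N=\sqrt{n'}$. By (1), Lemma 5 applies with $C_0=\max J_i+2$ and gives one list of blocks for each $z_i$. Let a *period* consist of both lists and their mirror images in the diagonal. Its total width and total height both equal $4N/\tau$, and its numbers $B_i$ sum to $O(\varepsilon N)$. Here and in the next displays, the implied constants do not depend on $\varepsilon$ or $N$.

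Apply Lemma 4 to $T$ periods. We obtain a square of side $T\big(4N/\tau+O(\varepsilon N)\big)$ and an event of probability at least

$$\exp\Big(-TN\big[2J_1+2J_2+O(\varepsilon\ln(1/\varepsilon))\big]\Big),\tag{10}$$

on which

$$(L,S)=TN\big[2z_1+2z_2+O(\varepsilon)\big].$$

Now keep $N$ fixed and let $n\to\infty$. Choose the least $T$ for which the square has area at least $n+n^{7/8}$. The area is then $n+n^{7/8}+O(\sqrt n)$. The number of points lies in $[n,n+2n^{7/8}]$ except with probability $e^{-cn^{3/4}}$, which is negligible compared with (10).

Delete uniformly chosen points until $n$ remain. Unconditionally on our event, the resulting pattern is a uniform permutation. On our event only $O(\sqrt n)$ points lie on longest chains. All of them survive with probability at least $e^{-O(n^{3/8})}$, and then $L$ and $M$ are unchanged. The side of the square is $(1+o(1))\sqrt n$, so letting $\varepsilon\to0$ proves (9).

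Taking $z_1=z_2=z$ in (9) gives $J_+(\tau z)\le\tau J_-(z)$. For $\tau=1$ this shows that $J_+=J_-=:J$, and for general $\tau$ it gives (8). Since $J_+=J_-$, the hypothesis of (9) now holds with $J_i=J(z_i)$ for all large $n'$. So $J$ is midpoint convex, and hence convex by lower semicontinuity.

Equality of $J_+$ and $J_-$ gives the weak large-deviation principle [17, Thm. 4.1.11]. Equations (1) and (2) and Lemma 2(a) give exponential tightness. The full principle and the compactness of the sublevel sets follow [17, Lemma 1.2.18].

Finally, apply Lemma 3 with all layers of size $k\ge1$. It shows that $J(\ell,\ell\ln k)<\infty$ for all large $\ell$. By (8) this extends to all $\ell\ge2$, and by convexity to the whole quadrant.

*Proof of (b).* The contraction principle gives the rate function $I$. It is finite, convex and has compact sublevel sets, so it is continuous and vanishes on a nonempty compact interval. It remains to prove $c_->0$. We use a local modification in the spirit of Refs. [10,11].

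Select a longest chain of $\omega=\Pi\cap\Omega$ by a fixed rule. Its *gaps* are the rectangles between consecutive points, including the two corners. Denote their areas by $A_t$. The unordered incomparable pairs of points in a gap have measure $A_t^2/4$.

Let $\eta$ consist of one such pair in each of $r\ge0$ distinct gaps, and put $\omega'=\omega\cup\eta$. Then $L(\omega')=L(\omega)+r$. Every longest chain of $\omega'$ consists of a longest chain of $\omega$ and one point from each pair. Therefore

$$4^{-r}M(\omega)^{-2}\le M(\omega')^{-2}.$$

Moreover, $\eta$ is the symmetric difference of two longest chains of $\omega'$. So a given $\omega'$ arises from at most $M(\omega')^2$ sets $\eta$. Integrating $4^{-r}M(\omega)^{-2}$ over all $\eta$ and applying the Mecke formula yields

$$\Big\langle M^{-2}\prod_t\big(1+A_t^2/16\big)\Big\rangle\le1.\tag{11}$$

Next, let $\varphi(a)$ be the integral of $e^{-x-y}$ over $\{x,y>0,\ xy<a\}$. Consider chains of $l$ points for which at least half of the $l$ gaps preceding the points have area below $a$. The widths and heights of these gaps sum to at most $2N$. So the expected number of such chains is at most $e^{2N}(2\sqrt{\varphi(a)})^l$.

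Choose $a$ with $2\sqrt{\varphi(a)}\le e^{-4}$, and put $\beta=\frac12\ln(1+a^2/16)$. By the last bound and (3), the product in (11) is at least $e^{\beta N}$ except with probability $Ce^{-cN}$. Markov's inequality then gives

$$P(S\le\beta N/4)\le e^{-\beta N/2}+Ce^{-cN}.$$

With (1), this shows $c_-\ge\beta/4$.

*Proof of (c).* Apply Varadhan's lemma [17, Thm. 4.3.1]. Its moment condition follows from Lemma 2(a) for $q>0$ and is trivial for $q\le0$.

*Proof of (d).* By (1) and (3), every zero of $J$ has $\ell=2$. Hence $J(2,c_-)=0$, and the convex function $J(2,\cdot)$ is nonincreasing on $[0,c_-]$. For $s'\le s$ and $\ell\ge2$, inequality (8) gives

$$J(\ell,s')\ge\frac\ell2\,J(2,2s'/\ell)\ge\frac\ell2\,J(2,s)\ge\frac\ell2\,I(s).$$

The conditioning event has rate $I(s)>0$. Adding the requirement $L_n\ge(2+\varepsilon)\sqrt n$ strictly increases this rate. The event $L_n\le(2-\varepsilon)\sqrt n$ has infinite rate. ∎

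### B. The far tails

For $0<x\le\lfloor n/3\rfloor\ln3$, put

$$r=\Big\lceil\frac{x}{\ln3}\Big\rceil,\qquad m=3r,\qquad y=\frac{m^2}{n-m+1}.$$

**Theorem 2.** *Uniformly as $x/\sqrt n\to\infty$,*

$$\ln P(S_n\ge x)=\ln\left[\binom nm\frac1{m!}\right]+\theta\,m\,y^{-\alpha},\qquad-o(1)\le\theta\le\tfrac13+o(1).\tag{12}$$

*If $m\le(1-\delta)n$ for a fixed $\delta>0$, then $\theta\to\frac13$. Conditionally on $S_n\ge x$, we have $|L_n-r|\le4my^{-\alpha}$ with probability tending to one.*

*Proof.* We have $y\ge m^2/n\to\infty$, and $my^{-\alpha}\ge m^{1-2\alpha}\gg\ln n$. Also $n/m=o(my^{-\alpha})$. Indeed, $n/m\le2m/y$ if $m\le n/2$, and $n/m\le2$ otherwise.

*Upper bound.* By (5), $b(\nu)y^\nu$ is maximal at $\nu=m$. With $\lambda,\beta,q$ as in Lemma 2(b), we therefore have

$$\langle M_n^qe^{\lambda L_n}\rangle\le n\,b(m)\,y^m.$$

If $S_n\ge x$ and $\lambda(L_n-r)\ge\Delta$, then

$$M_n^qe^{\lambda L_n}\ge3^{-q}e^\Delta\Big(\frac y{1+\beta y^{-\alpha}}\Big)^m.$$

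Since $q=O(\ln n)$, Markov's inequality gives

$$\ln P\big(S_n\ge x,\ \lambda(L_n-r)\ge\Delta\big)\le\ln b(m)+\beta my^{-\alpha}-\Delta+O(\ln n).\tag{13}$$

Taking $\lambda=\Delta=0$ and any $\beta>\frac13$ proves the upper bound on $\theta$.

*Lower bound.* Apply Lemma 3 to $r$ layers of size three. This gives $\ln P(S_n\ge x)\ge\ln b(m)-O(n/m)$, and hence $\theta\ge-o(1)$. Comparing this with (13) for $\lambda=\pm1$, $\beta=3$ and $\Delta=4my^{-\alpha}$ proves the statement about $L_n$.

*The constant $\frac13$.* Let $m\le(1-\delta)n$ and $\rho=\lfloor my^{-\alpha}/3\rfloor$. Consider all layered patterns with $\rho$ layers of size two and $r'=r-\lfloor\rho\log_32\rfloor$ layers of size three. Each has $M\ge3^r\ge e^x$ and size $\nu=m+\alpha\rho+O(1)\le n$. Stirling's formula and (5) give

$$\ln\binom{r'+\rho}\rho=\rho(1+\alpha\ln y)+o(\rho),\qquad\ln b(\nu)=\ln b(m)-\alpha\rho\ln y+o(\rho).$$

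The events of Lemma 3 are disjoint for different patterns. Summing over the patterns gives $\ln P(S_n\ge x)\ge\ln b(m)+\rho-o(\rho)$. ∎

Two choices of $x$ answer the questions about the right tail raised in Ref. [7].

**Corollary.**

*(a) With $\mu=3s/\ln3$, as $s\to\infty$,*

$$I(s)=2\mu\ln\mu-2\mu-\big(\tfrac13+o(1)\big)\mu^{1-2\alpha}.$$

*(b) For fixed $w\in(0,1)$, as $n\to\infty$,*

$$-\ln P(S_n\ge wS_{\max})=w\,n\ln n+n\big[2w\ln w+(1-w)\ln(1-w)-w\big]+O(n^{1-\alpha}).$$

*Proof.* For (a), take $x=s\sqrt n$ with $s>c_+$. By Theorem 1, $-n^{-1/2}\ln P(S_n\ge x)\to I(s)$. Moreover $y\to\mu^2$ and $n^{-1/2}\ln b(m)\to2\mu-2\mu\ln\mu$. Insert these limits in (12) and let $s\to\infty$. For (b), use $m=wn+O(1)$ and Stirling's formula in (12). ∎

By (a), $I$ grows like $s\ln s$, so the tail is not Gaussian on the scale $\sqrt n$. By (b), the speed on the scale $S_{\max}$ is $n\ln n$, with rate function $\Phi(w)=w$.

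The law $n^{3/2}w^2$ of Ref. [7] is what one gets by extending a Gaussian of variance proportional to $\sqrt n$ out to $S\propto n$. It cannot persist, since every possible event has probability at least $1/n!$. Theorem 2 gives the law that holds instead.

Ref. [7] also observed that the length is unaffected at low entropy and grows at very high entropy. Theorem 1(d) and Theorem 2 prove both effects, and give the asymptotic relation $L\approx S/\ln3$ in the second regime.

## IV. Conclusions

The entropy of the LIS obeys a large-deviation principle with speed $\sqrt n$, jointly with the length, and the rate function is convex. Above this scale, the single formula (12) covers the right tail up to the maximal entropy. Its leading term is the expected number of copies of the pattern $(3,2,1,6,5,4,\dots)$. Its correction comes from layers of size two and is of relative order $y^{-0.107}$ up to a logarithm, so the asymptotic regime is approached slowly.

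We have not proved that $c_-=c_+$, and our results do not address the Gaussian fluctuations on the scale $n^{1/4}$. The values of $I$ at moderate $s$ are also not determined. Finally, the conditioned length is typical at low entropy and grows linearly at high entropy. It would be interesting to locate the point at which it first exceeds $2\sqrt n$.
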